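\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{\bf Theorem}
\newtheorem{question}[thm]{\bf Question}
\newtheorem{lem}[thm]{\bf Lemma}
\DeclareMathOperator{\ds}{ds}

\title{Monochromatic double stars vs.\ components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{double star} is a tree of diameter at most three. Gy\'arf\'as and S\'ark\"ozy asked whether, for $r\geq 3$, every $r$-coloring of the edges of $K_n$ contains a monochromatic double star on at least $n/(r-1)$ vertices. We prove that the answer is yes for every $r\geq 7$. For these $r$ this also answers a weaker question of Gy\'arf\'as on subgraphs of diameter three, and we show that the bound is tight only for colorings arising from affine planes. The cases $3\leq r\leq 6$ remain open; for them we improve the bound of Gy\'arf\'as and S\'ark\"ozy.
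\end{abstract}
\maketitle

\section{Introduction}

A basic question of Ramsey theory reads: \emph{``How large a connected piece of one color must an edge-colored complete graph contain?''} Gy\'arf\'as~\cite{Gy77} proved that every $r$-coloring of $K_n$ has a monochromatic component on at least $n/(r-1)$ vertices. (Throughout, $n\geq 2$ and colorings are colorings of edges.)

The following colorings attain this bound. Take an affine plane of order $r-1$ and identify its $r$ parallel classes with the colors. Split the vertices into $(r-1)^2$ \emph{cells} of equal size, one for each point. Give each edge between two cells the color of the line through the corresponding points, and color the edges inside the cells arbitrarily. We call such a coloring \emph{affine}.

This paper concerns the shape of the large component. A \emph{double star} is a tree of diameter at most three. For a coloring $\chi$, let $\ds(\chi)$ be the largest number of vertices in a monochromatic double star. For two colors a random coloring has $\ds(\chi)=(3/4+o(1))n$, so double stars fall well short of components. Gy\'arf\'as and S\'ark\"ozy asked in 2008 whether this is peculiar to two colors.

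\begin{question}[Gy\'arf\'as and S\'ark\"ozy~\cite{GS}, see also~\cite{GySurvey}]\label{q:main}
Let $r\geq 3$. Does every $r$-coloring $\chi$ of $K_n$ satisfy $\ds(\chi)\geq n/(r-1)$?
\end{question}

Gy\'arf\'as also asked for a subgraph of this order and of bounded diameter, suggesting three as the right bound.

\begin{question}[Gy\'arf\'as~\cite{GySurvey}]\label{q:diam}
Let $r\geq 3$. Does every $r$-coloring of $K_n$ contain a monochromatic subgraph of diameter at most three on at least $n/(r-1)$ vertices?
\end{question}

We answer Question~\ref{q:main}, and hence Question~\ref{q:diam}, for all but four values of $r$.

\begin{thm}\label{t:main}
Let $r\geq 7$, and let $\chi$ be an $r$-coloring of $K_n$. Then
\begin{equation}\label{e:main}
\ds(\chi)\geq \frac{n}{r-1},
\end{equation}
with equality exactly when $\chi$ is affine.
\end{thm}

We do not settle either question for $3\leq r\leq 6$. For these values the method gives the following.

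\begin{thm}\label{t:small}
Let $r\geq 3$, and let $\chi$ be an $r$-coloring of $K_n$. Then
$$\ds(\chi)\geq \frac{n}{r-1+\eta_r},\qquad\text{where}\quad \eta_r=\frac{2r-1}{r^3-r^2+2r-1}.$$
\end{thm}

As far as we know, neither question had been answered for any $r\geq 3$. Mubayi~\cite{Mubayi} found a monochromatic subgraph of diameter at most three on $n/(r-1+1/r)$ vertices. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} proved that $\ds(\chi)\geq ((r+1)n+r-1)/r^2$. Asymptotically this is Theorem~\ref{t:small} with the larger constant $1/(r+1)$ in place of $\eta_r$. S\'ark\"ozy~\cite{Sarkozy} later increased their bound by a small multiple of $n$. The value $n/(r-1)$ itself was reached with diameter five by Ruszink\'o~\cite{Ruszinko}, and with diameter four by Letzter~\cite{Letzter}, who used triple stars. Carlson, Martin, Peng and Ruszink\'o~\cite{CMPR} obtained a partial result on Question~\ref{q:diam} for $r=3$.

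Our approach is modeled on the work of Norin and Sun~\cite{NS} on triangle-independent sets and cuts. They use a \emph{local randomized procedure}, whose basic step takes the neighborhoods of both ends of a random edge. The expected outcome is a count of four-vertex configurations, which they control by the Cauchy--Schwarz inequality. The set produced by this step spans a double star. We use the step and this type of analysis, though not their recursion.

The issue is the choice of the random edge. If some cut avoids one of the colors, then a uniformly random edge of that cut works. This is the argument of Mubayi~\cite{Mubayi} and of Liu, Morris and Prince~\cite{LMP}. When every color is connected, no such cut exists. Gy\'arf\'as and S\'ark\"ozy instead used a cut in which one color is sparse, and lost a term proportional to its density.

Our procedure starts from a root $z$ and a color $i$. It separates the neighbors of $z$ in color $i$ from the other vertices, and picks a random edge of another color across this cut. We analyze the cuts belonging to one root together. A vertex joined to $z$ in color $j$ sends few edges of color $j$ to the other neighborhoods of $z$, so from its side each cut nearly avoids \emph{two} colors. This gain proves Theorem~\ref{t:small}. It also shows that, for $r\geq 7$, a counterexample to (\ref{e:main}) would have large minimum degree in every color. A count of induced paths at a random root then produces a disconnected color, and the loss disappears.

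Section~\ref{s:prelim} analyzes the procedure. Section~\ref{s:inequality} contains the proof of (\ref{e:main}), Section~\ref{s:extremal} treats the case of equality, and Section~\ref{s:small} proves Theorem~\ref{t:small}.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:small}}

\subsection{Preliminaries}\label{s:prelim}
Fix $r\geq 3$, let $q=r-1$, and let $\chi$ be a coloring of the complete graph on an $n$-set $V$ with colors $[r]=\{1,\dots,r\}$. It is convenient to color the diagonal as well: for each vertex $x$, let $\chi(xx)$ be the color of some edge at $x$. Put
$$N_i(x)=\{y\in V:\chi(xy)=i\}.$$
The sets $N_1(x),\dots,N_r(x)$ partition $V$. If $\chi(xy)=i$, then $N_i(x)\cup N_i(y)$ is contained in the vertex set of a double star of color $i$. This includes the case $x=y$.

Both theorems are trivial if $\ds(\chi)>n/q$. So we fix a real number $m$ with
$$\ds(\chi)\leq m\leq n/q,$$
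and give every vertex weight $1/m$. We write $\mu(S)=|S|/m$ and $\int_S f=\frac1m\sum_{x\in S}f(x)$, and we measure sets of ordered pairs and triples by the product measure. Thus
\begin{equation}\label{e:ds}
\mu(N_i(x)\cup N_i(y))\leq 1\qquad\text{whenever }\chi(xy)=i.
\end{equation}
Let
$$\nu=\mu(V),\qquad t=\frac{r-\nu}{q},\qquad d_i(x)=\mu(N_i(x)),\qquad e_i(x)=1-d_i(x).$$
Then $e_i(x)\geq 0$ and $\sum_{i}e_i(x)=qt$ for every $x$. As $\nu\geq q$, we have $0\leq t\leq 1/q$. We will often use (\ref{e:ds}) in the form
\begin{equation}\label{e:leak}
\mu(N_i(y)\setminus N_i(x))\leq e_i(x)\qquad\text{whenever }\chi(xy)=i.
\end{equation}

Consider a set $A\subseteq V$, its complement $B$, and a color $i$. For $x\in A$ and $y\in B$ put
$$a_k(x)=\mu(N_k(x)\cap B),\qquad b_k(y)=\mu(N_k(y)\cap A).$$
The measure of the pairs in $A\times B$ whose color is not $i$ is
$$E(A,i)=\int_A\sum_{k\neq i}a_k=\int_B\sum_{k\neq i}b_k.$$
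Let $X(A,i)$ be the measure of the triples $(x,y,w)\in A\times B\times B$ such that, for some $k\neq i$, we have $\chi(xy)=\chi(yw)=k$ and $\chi(xw)\neq k$.

Our first lemma estimates the double star at a random edge of the cut. Without the term $X(A,i)$, it is the calculation of~\cite{Mubayi,LMP}.

\begin{lem}\label{l:cut}
For every $A\subseteq V$ and every color $i$,
$$\int_A\sum_{k\neq i}a_k^2+\int_B\sum_{k\neq i}b_k^2+X(A,i)\leq E(A,i).$$
\end{lem}

\begin{proof}
Let $(x,y)\in A\times B$ have color $k\neq i$. The sets $N_k(x)\cap B$, $N_k(y)\cap A$ and $(N_k(y)\cap B)\setminus N_k(x)$ are disjoint subsets of $N_k(x)\cup N_k(y)$. By (\ref{e:ds}) their measures add up to at most $1$. Integrate over all such pairs.
\end{proof}

Now fix a root $z\in V$ and a set of colors $I\subseteq[r]$. Write $V_i=N_i(z)$, $d_i=d_i(z)$ and $e_i=e_i(z)$. For $j\neq i$ and $y\in V_j$ define
$$f_i(y)=\mu(N_i(y)\cap V_i),\qquad g_i(y)=\mu(N_j(y)\cap V_i),$$
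$$u_i(y)=d_i-(q-1)t-f_i(y)-g_i(y).$$
For $y\in V_j$ let $\ell(y)=\sum_{i\in I\setminus\{j\}}g_i(y)$. Finally, put
$$\lambda_i=\int_{V\setminus V_i}f_i,\qquad U_i=\frac1{q-1}\int_{V\setminus V_i}u_i^2,\qquad X_i=X(V_i,i).$$
Here $\lambda_i$ is the measure of the pairs of color $i$ in $V_i\times(V\setminus V_i)$. So (\ref{e:leak}), applied with $x=z$, gives
\begin{equation}\label{e:lambda}
\lambda_i\leq d_ie_i,\qquad\text{and}\qquad \ell(y)\leq\mu(N_j(y)\setminus V_j)\leq e_j\quad\text{for }y\in V_j.
\end{equation}

\begin{lem}\label{l:root}
For every root $z$ and every $I\subseteq[r]$,
$$\sum_{i\in I}\Big(t(\nu-d_i)\big(d_i-(q-1)t\big)-t\lambda_i+U_i+X_i\Big)\leq\int_V\Big(2t\ell-\frac{\ell^2}{q}\Big).$$
\end{lem}

\begin{proof}
Fix $i\in I$ and take $A=V_i$. For $x\in V_i$, (\ref{e:ds}) gives
$$\sum_{k\neq i}a_k(x)=\nu-\mu(N_i(z)\cup N_i(x))\geq\nu-1=q(1-t).$$
By the Cauchy--Schwarz inequality, $\sum_{k\neq i}a_k(x)^2\geq(1-t)\sum_{k\neq i}a_k(x)$. Lemma~\ref{l:cut} therefore implies
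\begin{equation}\label{e:b}
\int_{V\setminus V_i}\sum_{k\neq i}b_k(b_k-t)+X_i\leq 0.
\end{equation}

Let $y\in V_j$ with $j\neq i$. Then $b_j(y)=g_i(y)$, and the $q-1$ numbers $b_k(y)-t$ with $k\notin\{i,j\}$ add up to $u_i(y)$. A second application of the Cauchy--Schwarz inequality shows that, at $y$,
\begin{align*}
\sum_{k\neq i}b_k(b_k-t)&=g_i(g_i-t)+tu_i+\sum_{k\notin\{i,j\}}(b_k-t)^2\\
&\geq t\big(d_i-(q-1)t-f_i\big)-(2tg_i-g_i^2)+\frac{u_i^2}{q-1}.
\end{align*}
Substitute this into (\ref{e:b}) and sum over $i\in I$. For each $y$, the sum defining $\ell(y)$ has at most $q$ terms, so the squares of these terms add up to at least $\ell(y)^2/q$. The lemma follows.
\end{proof}

\subsection{Proof of (\ref{e:main}).}\label{s:inequality}
In this subsection and the next we assume that $r\geq 7$ and $\ds(\chi)\leq n/q$, and we take $m=n/q$. Thus
$$q\geq 6,\qquad \nu=q,\qquad t=\frac1q,\qquad\text{and}\qquad \sum_i e_i(x)=1\quad\text{for every }x.$$
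We will show that $\ds(\chi)=n/q$. We begin with the minimum degree.

\begin{lem}\label{l:degree}
We have $e_i(x)<1/3$ for every vertex $x$ and every color $i$.
\end{lem}

\begin{proof}
Let $c$ be the largest of the numbers $e_i(x)$, and suppose that $c\geq 1/3$. We may assume that $c=e_r(z)$. We use Lemma~\ref{l:root} with this root and $I=[q]$. After multiplication by $q$ it reads
\begin{equation}\label{e:scaled}
\sum_{i=1}^q\big((q-d_i)(t-e_i)-\lambda_i+qU_i+qX_i\big)\leq\int_V(2\ell-\ell^2).
\end{equation}
Since $(q-d_i)(t-e_i)-d_ie_i=1-t-(q-t)e_i$ and $\sum_{i\leq q}e_i=1-c$, we have
$$\sum_{i=1}^q\big((q-d_i)(t-e_i)-d_ie_i\big)=\Gamma,\qquad\text{where}\quad \Gamma=c(q-t)-(1-t).$$

For $y\in V_j$, the tangent line at $e_j$ gives
$$2\ell(y)-\ell(y)^2\leq e_j(2-e_j)-2d_j\big(e_j-\ell(y)\big).$$
By (\ref{e:lambda}) the difference $e_j-\ell(y)$ is nonnegative. If $j\leq q$, it is at least $\mu(N_j(y)\cap V_r)$, because $r\notin I$. Put
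$$h(e)=e(1-e)(2-e),\qquad W_j=2d_j\int_{V_r}f_j.$$
Then (\ref{e:scaled}) yields
\begin{equation}\label{e:key}
\Gamma+\sum_{j=1}^q\big(d_je_j-\lambda_j+qU_j+qX_j+W_j\big)\leq h(c)+\sum_{j=1}^q h(e_j).
\end{equation}

We first use (\ref{e:key}) crudely. Each summand on the left is nonnegative, and $h(e)\leq 2e(1-e)$. Hence
$$\Gamma\leq 2-2\sum_{j=1}^re_j^2\leq 2-2c^2-\frac{2(1-c)^2}{q},$$
which rearranges to
$$2(q+1)c^2+(q^2-5)c-3(q-1)\leq 0.$$
The left side increases with $c$. At $c=5/12$ it equals $(30q^2-191q+91)/72$, which is positive for $q\geq 6$. So
$$c=\tfrac13+\delta,\qquad\text{where}\quad 0\leq\delta<\tfrac1{12}.$$

Next we estimate the terms that we have just discarded. Fix $j\leq q$ and $x\notin V_j$. Let $L=N_j(x)\cap V_j$ and $f=f_j(x)=\mu(L)$, and let $p_j(x)$ be the measure of the pairs of color $j$ in $L\times(V_j\setminus L)$. By (\ref{e:leak}), every $y\in V_j$ satisfies $\mu(V_j\setminus N_j(y))\leq e_j(y)\leq c$. Therefore
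$$p_j(x)\geq f(d_j-f)-c\min\{f,d_j-f\}\geq f(d_j-f)\Big(1-\frac{2c}{d_j}\Big).$$
Let $\kappa_j=\min\{1,\,6(1-2c/d_j)\}$, which may be negative. As $q\geq 6$ and $p_j(x)\geq 0$, we have
\begin{equation}\label{e:kappa}
qp_j(x)\geq\kappa_jf(d_j-f),\qquad\text{and clearly}\qquad 2d_jf\geq\kappa_jf(d_j-f).
\end{equation}

Suppose that $x\in V_i$ with $i\leq q$, and that $(y,w)$ is counted by $p_j(x)$. Then $(x,y,w)$ is counted by $X_i$, and different values of $j$ give different triples. We use the first inequality in (\ref{e:kappa}) for $x\notin V_r$ and the second for $x\in V_r$, and obtain
\begin{equation}\label{e:XW}
\sum_{j=1}^q(qX_j+W_j)\geq\sum_{j=1}^q\kappa_j\int_{V\setminus V_j}f_j(d_j-f_j).
\end{equation}
Also, $u_j^2=(f_j+g_j+e_j-t)^2\geq f_j^2+2f_j(e_j-t)$ and $t\leq 1/6$, so
\begin{equation}\label{e:U}
qU_j\geq\int_{V\setminus V_j}f_j\big(f_j+2e_j-\tfrac13\big).
\end{equation}

Define
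$$\rho_j=\kappa_jd_j+2e_j-\tfrac13=\min\big\{\tfrac23+e_j,\ \tfrac53-12\delta-4e_j\big\}.$$
As $\kappa_j\leq 1$, we have $f_j+\kappa_j(d_j-f_j)\geq\kappa_jd_j$. So (\ref{e:XW}) and (\ref{e:U}) give
$$\sum_{j=1}^q(qU_j+qX_j+W_j)\geq\sum_{j=1}^q\rho_j\lambda_j.$$
Moreover $\rho_j\leq 1$: use the first term of the minimum if $e_j\leq 1/3$, and the second otherwise. Together with (\ref{e:lambda}) this shows that $d_je_j-\lambda_j+\rho_j\lambda_j\geq\rho_jd_je_j$. Now (\ref{e:key}) implies
\begin{equation}\label{e:key2}
\Gamma\leq h(c)+\sum_{j=1}^q e_j(1-e_j)\max\big\{\tfrac43-2e_j,\ \tfrac13+12\delta+3e_j\big\}.
\end{equation}

It remains to bound the right side. For $0\leq e\leq 5/12$ we have
$$e(1-e)\big(\tfrac43-2e\big)=\tfrac43e-\tfrac{10}3e^2+2e^3\leq e+\tfrac13e-\tfrac52e^2\leq e+\tfrac1{90}.$$
By the inequality of arithmetic and geometric means, and since $\delta<1/12$,
$$(1-e)\big(\tfrac13+12\delta+3e\big)\leq\tfrac1{12}\big(\tfrac{10}3+12\delta\big)^2=\tfrac{25}{27}+\tfrac{20}3\delta+12\delta^2\leq 1+8\delta.$$
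Thus the $j$th summand in (\ref{e:key2}) is at most $(1+8\delta)e_j+1/90$. The function $h$ is concave on $[0,1]$, so its tangent line at $1/3$ gives $h(c)\leq 10/27+\delta/3$. Consequently
$$\Gamma\leq\frac{10}{27}+\frac\delta3+(1+8\delta)\Big(\frac23-\delta\Big)+\frac q{90}\leq\frac{28}{27}+\frac q{90}+\frac{14}3\delta.$$
On the other hand,
$$\Gamma=\frac q3-1+\frac2{3q}+\Big(q-\frac1q\Big)\delta.$$
Here $q-1/q>14/3$. For $q=6$ the terms without $\delta$ add up to $300/270$ in the last display and to $298/270$ in the preceding one, and their difference increases with $q$. This is a contradiction.
\end{proof}

We now find a cut that avoids one color entirely.

\begin{lem}\label{l:closed}
There are a color $i$ and a nonempty set $A$ with $\mu(A)\leq 4/3$ such that no edge of color $i$ joins $A$ to $V\setminus A$.
\end{lem}

\begin{proof}
Choose $i$ so that the mean $\bar e$ of $e_i(x)$ over $x\in V$ is at most $1/r\leq 1/7$. We omit the subscript $i$ from now on. For a vertex $z$, let $P(z)$ be the measure of the pairs in $N(z)\times N(z)$ whose color is not $i$. By (\ref{e:leak}),
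$$\int_VP=\int_{x\in V}\int_{z\in N(x)}\mu(N(z)\setminus N(x))\leq\int_Ve(1-e).$$
So, by the Cauchy--Schwarz inequality, for a uniformly random $z$ the expectation of $P(z)+\frac23e(z)$ is at most
$$\bar e(1-\bar e)+\frac23\bar e\leq\frac6{49}+\frac2{21}=\frac{32}{147}<\frac29.$$
We may therefore fix $z$ such that, with $\varepsilon=e(z)$,
\begin{equation}\label{e:P}
P(z)<\tfrac23\big(\tfrac13-\varepsilon\big).
\end{equation}
Let $A$ be the set of all $y$ with $N(y)\cap N(z)\neq\emptyset$, and note that $z\in A$. For $y\in V$ put $s(y)=\mu(N(y)\setminus N(z))$.

We claim that $s(y)\leq 1/3$ for every $y\in A$. Suppose that $s=s(y)>1/3$, and let $L=N(y)\cap N(z)$. Take any $x\in L$. By (\ref{e:leak}) and Lemma~\ref{l:degree},
$$s\leq\mu(N(y)\setminus N(x))+\mu(N(x)\setminus N(z))\leq\tfrac13+\varepsilon,\qquad\text{and}\qquad\mu(L)\geq\tfrac23-s.$$
The set $N(x)\cup N(y)$ has measure at most $1$, of which at least $s$ lies outside $N(z)$. Hence
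$$\mu\big(N(z)\setminus(N(x)\cup N(y))\big)\geq(1-\varepsilon)-(1-s)=s-\varepsilon.$$
For every $w$ in this set, both $(x,w)$ and $(w,x)$ are counted by $P(z)$, and $w\notin L$. Letting $x$ range over $L$, we get
$$P(z)\geq 2\big(\tfrac23-s\big)(s-\varepsilon).$$
The right side is concave in $s$, and it equals $\frac23(\frac13-\varepsilon)$ at both ends of the interval $[\frac13,\frac13+\varepsilon]$. This contradicts (\ref{e:P}) and proves the claim.

Now let $y\in A$ and $y'\in N(y)$. By (\ref{e:leak}), the claim and Lemma~\ref{l:degree},
$$s(y')\leq s(y)+e(y)<\tfrac23<d(y').$$
Thus $y'\in A$, so no edge of color $i$ leaves $A$.

Finally, every $y\in A$ has $\mu(N(y)\cap N(z))=d(y)-s(y)\geq 1/3$. The pairs of color $i$ in $N(z)\times(V\setminus N(z))$ have measure at most $\varepsilon(1-\varepsilon)$ by (\ref{e:leak}). Therefore
$$\mu(A)\leq(1-\varepsilon)+3\varepsilon(1-\varepsilon)\leq\tfrac43.\qedhere$$
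\end{proof}

Let $i$ and $A$ satisfy the conclusion of Lemma~\ref{l:closed}. Put $B=V\setminus A$, $\alpha=\mu(A)$ and $\beta=\mu(B)$, so that $\alpha+\beta=q$ and $E(A,i)=\alpha\beta$. By the Cauchy--Schwarz inequality,
$$\int_A\sum_{k\neq i}a_k^2+\int_B\sum_{k\neq i}b_k^2\geq\frac{\alpha\beta^2}q+\frac{\beta\alpha^2}q=\alpha\beta.$$
Lemma~\ref{l:cut} forces equality. So for all $x\in A$, $y\in B$ and $k\neq i$,
\begin{equation}\label{e:equal}
a_k(x)=\frac\beta q,\qquad b_k(y)=\frac\alpha q,\qquad X(A,i)=0.
\end{equation}
In particular, an edge $xy$ of color $k$ between $A$ and $B$ lies in a double star of measure at least $a_k(x)+b_k(y)=1$. Hence $\ds(\chi)=n/q$, and (\ref{e:main}) is proved.

\subsection{Characterizing extremal colorings}\label{s:extremal}
In an affine coloring every monochromatic component has $n/q$ vertices, so (\ref{e:main}) holds with equality. Conversely, we keep the assumptions of Section~\ref{s:inequality} and show that $\chi$ is affine.

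Let $i$, $A$ and $B$ be as above, and note that $\beta/q>2/3$. Fix $k\neq i$, and let $H$ be the graph of color $k$ on $B$. By Lemma~\ref{l:degree} and (\ref{e:equal}), every $y\in B$ satisfies
$$\mu(N_k(y)\cap B)>\frac23-\frac\alpha q=\frac\beta q-\frac13>\frac\beta{2q}.$$
So every component of $H$ has measure greater than $\beta/(2q)$.

For $x\in A$, the set $S_x=N_k(x)\cap B$ has measure $\beta/q$. It is a union of components of $H$, because $X(A,i)=0$. Hence it is a single component. By (\ref{e:equal}), every component of $H$ equals $S_x$ for a set of vertices $x\in A$ of measure exactly $\alpha/q$. An edge $xx'$ of color $k$ inside $A$ must have $S_x=S_{x'}$, as otherwise (\ref{e:ds}) would give $2\beta/q\leq 1$. It follows that every component of color $k$ in the whole graph has measure $1$ and meets $A$ in measure $\alpha/q$.

Each such component, with its color, again satisfies the conclusion of Lemma~\ref{l:closed}, so the same argument applies to it. We conclude that all components of all colors have measure $1$, and that any two components of different colors meet in measure $1/q$.

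Let $C_1,\dots,C_r$ be the components containing a vertex $z$. They cover $V$, and for each $j$,
$$\mu(C_j)+\sum_{k\neq j}\mu(C_k\setminus C_j)=1+q\Big(1-\frac1q\Big)=\mu(V).$$
So the sets $C_k\setminus C_j$ with $k\neq j$ are pairwise disjoint. As this holds for every $j$, any two of the components intersect in the same set $C_1\cap\dots\cap C_r$. Call this set the cell of $z$.

The cells partition $V$ into $q^2$ sets of measure $1/q$, and each component consists of $q$ cells. Two distinct cells lie in a common component, since any edge between them does. This component is unique, since two components share at most one cell. Thus the cells and the components are the points and the lines of an affine plane of order $q$. The components of each color form a parallel class, and every edge between two cells has the color of the line through them. So $\chi$ is affine, and the proof of Theorem~\ref{t:main} is complete.

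\subsection{Proof of Theorem~\ref{t:small}.}\label{s:small}
We return to arbitrary $r\geq 3$, take $m=\ds(\chi)\leq n/q$, and apply Lemma~\ref{l:root} to any root with $I=[r]$. If $t=0$, then all $e_i$ vanish, and by (\ref{e:lambda}) so do all $f_i$ and $g_i$. Then $u_i=1$ and $U_i>0$, contrary to the lemma. So $\sigma=qt=r-\nu$ lies in $(0,1]$.

Discard $U_i$ and $X_i$, divide by $t$, and use (\ref{e:lambda}), noting that $2\ell-\ell^2/\sigma$ increases on $[0,\sigma]$. Since $(\nu-d_i)d_i-d_ie_i=(\nu-1)d_i$ and $\sum_id_i=\nu$, we obtain
$$\nu(\nu-1)-(q-1)\sigma\nu\leq\sum_{j=1}^r\psi(e_j),\qquad\text{where}\quad\psi(e)=(1-e)\Big(2e-\frac{e^2}\sigma\Big).$$
On $[0,\sigma]$ we have $\psi''\leq 2-2/\sigma\leq 0$. So the right side is at most $r\psi(\sigma/r)=\nu\sigma\omega$, where $\omega=(2r-1)/r^2$. As $\nu-1=q-\sigma$, this gives $\sigma\geq q/(q+\omega)$. Therefore
$$\frac n{\ds(\chi)}=\nu=q+1-\sigma\leq q+\frac\omega{q+\omega}=r-1+\eta_r,$$
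which is Theorem~\ref{t:small}.

\section{Concluding remarks}

\subsection*{Fewer than seven colors.}
Lemmas~\ref{l:degree} and~\ref{l:closed} both use the assumption $r\geq 7$. For $r\leq 4$ the conclusion of Lemma~\ref{l:degree} is false: in an affine coloring with a monochromatic cell, some $e_i(x)$ equals $1/q$. For $r=3,4,5,6$, Theorem~\ref{t:small} bounds $\ds(\chi)/n$ from below by $23/51$, $55/172$, $109/445$ and $191/966$, respectively.

\subsection*{Three colors and rainbow triangles.}
For $r=3$ and large $n$, a uniformly random edge does better. Let $p_1$ and $p_2$ be the proportions of triangles with exactly one and exactly two colors. The double star at a random edge has expected order $(p_1+\frac23p_2+o(1))n$. Convexity gives $p_1+\frac13p_2\geq\frac13-o(1)$. Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{Rainbow} proved that every $3$-coloring of $K_n$ has at most $(\frac25+o(1))\binom n3$ rainbow triangles, so $p_1+p_2\geq\frac35-o(1)$. Averaging the two inequalities yields $\ds(\chi)\geq(\frac7{15}-o(1))n$.

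\subsection*{Fractional covers.}
Replacing vertices by sets of twins extends (\ref{e:main}) to arbitrary nonnegative vertex weights. (Give the edges among the twins of $x$ the color $\chi(xx)$.) By the minimax theorem, every $r$-coloring with $r\geq 7$ therefore admits a probability distribution on monochromatic double stars that covers each vertex with probability at least $1/(r-1)$.

\end{document}
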